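# How many shape functions does a rough coefficient need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many basis functions per mesh vertex are needed to solve $-\operatorname{div}A\nabla u=f\in L^2$ with energy error $O(H)$, when $A$ is only measurable and the basis has standard finite element supports. The best previous bound was $O(\log^{d-1}(1/H))$, and it was open whether a bounded number suffices. We prove that a bounded number suffices in the plane, and in every dimension at small contrast. In dimension $d\ge3$ at large contrast it does not, and the exact order is $\log\log(1/H)$. Under the spectral gap condition of CEM-GMsFEM, imposed on all dyadic levels, the $\log\log$ bound is independent of the contrast. All upper bounds also hold for a mass-conservative mixed method.

## 1. Introduction

### 1.1 The problem

Let $\Omega=(0,1)^d$ with $d\ge2$. Let $A$ be measurable and symmetric, with $\mathrm{Id}\le A\le\Lambda\,\mathrm{Id}$. Write $\|\cdot\|_D$ for the $L^2(D)$ norm and
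$$a_D(u,v)=\int_DA\nabla u\cdot\nabla v,\qquad \|u\|_{a,D}^2=a_D(u,u).$$
We omit $D$ when $D=\Omega$. Let $\mathcal V=H_0^1(\Omega)$ (Dirichlet) or $\mathcal V=H^1(\Omega)$ (Neumann). For $f\in L^2$, let $u_f\in\mathcal V$ solve $a(u_f,\varphi)=(f,\varphi)$ for all $\varphi\in\mathcal V$. In the Neumann case $f$ and $u_f$ have mean zero. By Poincaré's inequality, $\|u_f\|\le\|u_f\|_a\le\|f\|$.

Let $\mathcal T_k$ be the mesh of cubes of side $H=2^{-k}$, and let $\omega_z$ be the union of the cells at a vertex $z$. A **local space** is a sum $V=\sum_zV_z$, where $V_z\subset\mathcal V$ consists of functions vanishing outside $\omega_z$. Put $m_z=\dim V_z$. The space may depend on $A$ but not on $f$. Its Galerkin error is
$$e(V)=\sup_{\|f\|\le1}\ \inf_{v\in V}\|u_f-v\|_a .$$
For smooth $A$, one function per vertex gives $e(V)=O(H)$. We ask how large $m_z$ must be in general.

### 1.2 Previous results

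The known general constructions lose a power of $\log(1/H)$.

- Localized orthogonal decomposition [MP] uses one function per vertex, supported on $O(\log(1/H))$ layers of cells.
- CEM-GMsFEM and its mixed version, due to Chung, Efendiev and Leung [CEL1, CEL2], have contrast-independent error under a spectral gap condition. Their supports have $O(\log(\Lambda/H))$ layers.
- With fixed supports, Babuška–Lipton [BL] and Grasedyck–Greff–Sauter [GGS] need about $\log^{d+1}(1/H)$ functions per vertex, and Ma [Ma] needs $O(\log^d(1/H))$.
- The best bound is $O(\log^{d-1}(1/H))$. It follows from the $n$-width estimate $\exp(-cn^{1/(d-1)})$ proved in 2026; see Hauck–Ma–Peterseim [HMP] and the earlier proof cited there. Super-localization [HP] gives the same overhead under a stability assumption.

A bounded number was known to suffice only under structural hypotheses, such as unidirectional coefficients [BCO] or a Cordes-type condition [OZ]. It was also observed to suffice in experiments [GGS].

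Ye [Ye] proved that bounded supports and multiplicities cannot give uniform convergence if each $V_z$ is built from the values of $A$ on a bounded number of layers. He leaves unresolved the problem in which only supports and multiplicities are restricted. That is the problem treated here. The shape of the mesh is immaterial for it, since any quasi-uniform mesh can be compared with a dyadic one.

### 1.3 New results

We say that **(S) holds on level $i$**, with constants $J$ and $P$, if the following objects exist:

- a Lipschitz partition of unity $\chi_z\ge0$, with $\chi_z=0$ outside the vertex patch of $z$ in $\mathcal T_i$;
- for each $T\in\mathcal T_i$, a bounded operator $\pi_T$ on $H^1(T)$ of rank at most $J$ such that
$$\int_T\tilde\kappa\,(v-\pi_Tv)^2\le P\|v\|_{a,T}^2\quad(v\in H^1(T)),\qquad\tilde\kappa=\sum_zA\nabla\chi_z\cdot\nabla\chi_z. \tag{S}$$

This is the condition of [CEL1, CEL2] that the $(J+1)$-st local eigenvalue is at least $1/P$. Those papers need it on the computational level only, whereas we also use it on the coarser levels. It **always** holds with hat functions, $J=1$ and $P=C_d\Lambda$. The next theorem therefore covers every coefficient.

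**Theorem 1 (all dimensions).** Let $k\ge1$ and $0<\gamma\le1$. There are $C,c>0$, depending only on $d,J,P,\gamma$, with the following properties.

(a) Suppose (S) holds on levels $0,\dots,k$. For every $m\ge C$ there is a local space with $m_z\le m$ and
$$e(V)\le C\,H^{\,1-e^{-cm}}.$$
Each $V_z$ uses $A$ only within distance $CH^{1-\gamma}$ of $z$. In particular, $C\log\log(8/H)$ functions per vertex give $e(V)\le CH$.

(b) Suppose (S) holds on all levels. There are local spaces $V^k$ on $\mathcal T_k$ with $e(V^k)\le C2^{-k}$ and
$$\sum_{k=1}^K2^{-kd}\sum_z\exp(c\,m_z^k)\le CK\qquad\text{for all }K.$$
Hence, for every $\eta>0$, on all but $\eta K$ of the first $K$ levels the dimension and the number of nonzero stiffness entries are at most $C\eta^{-1}H^{-d}$.

**Theorem 2 (bounded multiplicity).**

(a) Let $d=2$ and $0<\gamma\le1$. For every $A$ and $H$ there is a local space with
$$m_z\le2(1+1/\gamma)\sqrt\Lambda+2,\qquad e(V)\le C(\Lambda,\gamma)H.$$
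Each $V_z$ uses $A$ only within distance $C(\Lambda)H^{1-\gamma}$ of $z$.

(b) For every $d$ there is $\Lambda_-(d)>1$ such that, if $\Lambda\le\Lambda_-$, there is a local space with $m_z\le d(d+3)/2$ and $e(V)\le C_dH$.

The lower bounds apply to every subspace $V\subset\mathcal V$, whatever its supports. Define its local dimension by $\operatorname{ld}(V)=\max_{T\in\mathcal T_k}\dim V|_T$. A local space has $\operatorname{ld}(V)\le2^d\max_z m_z$.

**Theorem 3 (sharpness).** For $d\ge3$ there are $\Lambda_+,C,c>0$, depending only on $d$, such that (a) and (b) hold.

(a) If $\log(1/H)\ge C8^N$, there is a scalar coefficient $1\le\kappa\le\Lambda_+$ such that every $V$ with $\operatorname{ld}(V)<N$ satisfies
$$e(V)\ge cN^{-1/2}H^{\,1-8^{-N}/3}.$$

(b) There is a single matrix coefficient with $\Lambda\le\Lambda_+$ such that, along a sequence $H\to0$,
$$\inf\big\{e(V)/H:\ \operatorname{ld}(V)<\tfrac14\log_2\log_2(1/H)\big\}\to\infty .$$

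(c) For $d=2$ and every $\Lambda>1$, there is a coefficient for which $e(V)=O(H)$ requires $\operatorname{ld}(V)\ge2(\sqrt\Lambda-1)$ for small $H$.

The worst-case number of functions per vertex for error $O(H)$ is thus as follows.

| Case | Best previous bound | This paper |
|---|---|---|
| $d=2$ | $O(\log(1/H))$ | $\Theta(\sqrt\Lambda)$, independent of $H$ |
| $d\ge3$, $\Lambda\le\Lambda_-$ | $O(\log^{d-1}(1/H))$ | at most $d(d+3)/2$ |
| $d\ge3$, $\Lambda\ge\Lambda_+$ | $O(\log^{d-1}(1/H))$ | $\Theta(\log\log(1/H))$ |

Finally, consider the mixed Neumann problem of [CEL2], with velocity $v=-A\nabla u_f$. Let $\Pi$ be the $L^2$ projection onto piecewise constants, and let $Q_H$ be the piecewise constants of mean zero. Given $\Sigma\subset H_0(\operatorname{div};\Omega)$, the mixed method seeks $(v_H,u_H)\in\Sigma\times Q_H$ with
$$(A^{-1}v_H,\tau)=(u_H,\operatorname{div}\tau),\qquad(\operatorname{div}v_H,q)=(f,q)\qquad(\tau\in\Sigma,\ q\in Q_H).$$

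**Theorem 4 (mixed method).** In each case of Theorems 1 and 2 there is a space $\Sigma=\sum_z\Sigma_z$, with $\Sigma_z$ supported in $\omega_z$, such that:

- $\dim\Sigma_z$ obeys the bound stated for $m_z$, up to an additive $2^d(J+2)$;
- the method is uniquely solvable, and $\operatorname{div}v_H=\Pi f$;
- for $\|f\|\le1$, the error $\|A^{-1/2}(v-v_H)\|+\|u_f-u_H\|$ obeys the bound stated for $e(V)$.

## 2. Gluing

For a box $D\subset\Omega$, let $X(D)$ be the Hilbert space of **local solutions**. These are the pairs $(u,f)\in H^1(D)\times L^2(D)$ with $a(u,\varphi)=(f,\varphi)$ for all $\varphi\in\mathcal V$ vanishing outside $D$. In the Dirichlet case we also require $u=0$ on $\partial D\cap\partial\Omega$.

**Lemma 5.** Assume (S) on level $k$. For each $z$, let $D_z\supset\omega_z$ be a box and let $w_z$ be the square of an equivalent Hilbert norm on $X(D_z)$. Suppose
$$w_z(u,f)\ge H^2\|f\|_{\omega_z}^2,\qquad\sum_zw_z(u_f,f)\le C_0H^2\|f\|^2. \tag{1}$$
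Suppose also that, for some $M\ge1$,
$$\|u\|_{a,\omega_z}^2\le Mw_z(u,f)\quad\text{on a closed subspace }Y_z\text{ of codimension at most }s_z. \tag{2}$$
Put $\mathcal E=C(d,P,C_0)\sqrt M\,H$.

(i) There is a local space with $m_z\le s_z+2^dJ$ and $e(V)\le\mathcal E$. If also $\int_{\omega_z}\tilde\kappa u^2\le Mw_z$ on $Y_z$, one can take $m_z\le s_z$.

(ii) In the Neumann case there is $\Sigma=\sum_z\Sigma_z$, with $\Sigma_z$ supported in $\omega_z$ and $\dim\Sigma_z\le s_z+2^d(J+2)$, for which the mixed method is uniquely solvable and
$$\operatorname{div}v_H=\Pi f,\quad\|A^{-1/2}(v-v_H)\|\le\mathcal E\|f\|,\quad\|u_f-u_H\|\le(H+\mathcal E+\mathcal E^2)\|f\|.$$

*Proof.* (i) This is the partition of unity argument, as in [BL]. If the extra bound is not assumed, shrink $Y_z$ by imposing $\pi_Tu=0$ for all $T\subset\omega_z$. In either case $\|\chi_zu\|_a^2\le CMw_z$ on $Y_z$.

Let $\mathsf P_z$ be the $w_z$-orthogonal projection onto $Y_z^\perp$, and set $V_z=\{\chi_zu:(u,f)\in Y_z^\perp\}$. Let $u_z$ be the first component of $\mathsf P_z(u_f,f)$. Since $(1-\mathsf P_z)(u_f,f)\in Y_z$,
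$$\Big\|u_f-\sum_z\chi_zu_z\Big\|_a^2\le2^d\sum_z\|\chi_z(u_f-u_z)\|_a^2\le CM\sum_zw_z(u_f,f).$$
Now use (1).

(ii) For $g\in L^2$, define $\mathcal Bg=-A\nabla\psi$ on each cell $T$, where $a_T(\psi,\varphi)=\int_T(g-\Pi g)\varphi$ for all $\varphi\in H^1(T)$. Then $\mathcal Bg\in H_0(\operatorname{div};\Omega)$, and
$$\operatorname{div}\mathcal Bg=g-\Pi g,\qquad\|A^{-1/2}\mathcal Bg\|_T\le H\|g\|_T.$$
For $(u,f)\in X(D_z)$ put $v=-A\nabla u$, $g_z=\nabla\chi_z\cdot v$ and
$$\sigma_z(u,f)=\chi_zv-\mathcal B(g_z+\chi_zf).$$
This field lies in $H_0(\operatorname{div};\Omega)$, is supported in $\omega_z$, and has divergence $\Pi(g_z+\chi_zf)$.

Shrink the original $Y_z$ by requiring, on each $T\subset\omega_z$, that $\int_T\chi_zf=0$ and that $g_z$ be orthogonal to the constants and to the range of $\pi_T$. On the new $Y_z$ we have $\operatorname{div}\sigma_z=0$. Moreover, the potential $\psi$ of $\mathcal Bg_z$ satisfies
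$$\|\psi\|_{a,T}^2=\int_Tg_z(\psi-\pi_T\psi)\le\sqrt P\,\|u\|_{a,T}\|\psi\|_{a,T}.$$
Hence $\|A^{-1/2}\sigma_z\|^2\le CMw_z$ on $Y_z$.

With $\mathsf P_z$ the projection onto the new $Y_z^\perp$, set $\Sigma_z=\sigma_z(Y_z^\perp)$ and $\tau_f=\sum_z\sigma_z(\mathsf P_z(u_f,f))$. Since $\sum_z\sigma_z(u_f,f)=v-\mathcal Bf$,
$$v-\tau_f=\mathcal Bf+\sum_z\sigma_z\big((1-\mathsf P_z)(u_f,f)\big).$$
Therefore $\operatorname{div}\tau_f=\Pi f$ and $\|A^{-1/2}(v-\tau_f)\|\le\mathcal E\|f\|$. In particular $\operatorname{div}\Sigma=Q_H$, which gives unique solvability and $\operatorname{div}v_H=\Pi f$.

The field $v_H-\tau_f\in\Sigma$ is divergence free, so it is $A^{-1}$-orthogonal to $v-v_H$. This gives the velocity bound. For $g=\Pi u_f-u_H$,
$$\|g\|^2=(A^{-1}(v-v_H),\tau_g)\le\mathcal E\|f\|\,(1+\mathcal E)\|g\|.$$
Together with $\|u_f-\Pi u_f\|\le H\|f\|$, this gives the pressure bound. ∎

We prove Theorems 1 and 2 by verifying (1) and (2). Theorem 4 then follows from part (ii).

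## 3. Proof of Theorem 1

Earlier constructions approximate local solutions to relative accuracy $H$ on one enlarged patch. We instead charge each source to its own scale and follow the large eigenvalues from coarse scales to fine ones.

### 3.1 An eigenvalue lemma

For a quadratic form $q$, let $\operatorname{ind}q$ be the supremum of the dimensions of subspaces on which $q$ is positive definite.

**Lemma 6.** Let $0<\theta<1$ and $n\ge1$. For $0\le i\le K$, let $q_i\ge0$ and $w_i>0$ be quadratic forms on a real vector space. Assume
$$q_0\le w_0,\qquad q_{i+1}\le q_i,\qquad w_{i+1}\ge\theta w_i,$$
and that, for each $i<K$,
$$q_{i+1}\le\tfrac\theta4q_i+w_{i+1}\quad\text{on a subspace of codimension at most }n.$$
Put $\Gamma=n\log_2(4/\theta)$ and $r_i=\operatorname{ind}(q_i-4w_i)$. Then for each integer $s\ge0$,
$$\#\{i:r_i>s\}\le\Gamma Ke^{-s/\Gamma},\qquad\operatorname{ind}\big(q_K-4\cdot2^{\Gamma^2Ke^{-s/\Gamma}}w_K\big)\le s. \tag{3}$$

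The proof compares determinants, as in [LW, HMP], and uses a monotonicity device of Li and Mathias [LM].

*Proof.* A violation of (3) would occur on a finite-dimensional subspace, so assume the space is finite-dimensional. Write $\lambda_j(q:w)$ for the eigenvalues of $q$ relative to $w$, in decreasing order. Put
$$x_j^i=\max\{0,\log_2(\lambda_j(q_i:w_i)/4)\}.$$
Then $x_j^0=0$, and $x_j^i>0$ exactly when $j\le r_i$.

Fix $i$ and let $g=\frac\theta4q_i+w_{i+1}$. The eigenvalues of $q_{i+1}$ relative to $g$ are at most $4/\theta$, and at most $n$ of them exceed $1$. Raise those below $1$ to $1$, keeping the eigenvectors. This gives a form $\tilde g$ with
$$\tilde g\ge q_{i+1},\qquad\tilde g\ge g,\qquad\det\tilde g/\det g\le2^\Gamma.$$
Define $\delta_j$ by $\lambda_j(\tilde g:w_{i+1})=2^{\delta_j}\lambda_j(g:w_{i+1})$. Then $\delta_j\ge0$ and $\sum_j\delta_j\le\Gamma$. Also
$$\lambda_j(g:w_{i+1})\le1+\tfrac14\lambda_j(q_i:w_i)\le2^{1+x_j^i}.$$
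It follows that
$$x_j^{i+1}\le x_j^i+\delta_j-1\qquad(j\le r_{i+1}).$$

Let $R_s^i=\sum_{j>s}x_j^i$. If $r_{i+1}>s$, then $R_s^{i+1}\le R_s^i+\Gamma-(r_{i+1}-s)$. Otherwise $R_s^{i+1}=0\le R_s^i$. Put $N_s=\#\{i:r_i>s\}$ and $S_s=\sum_i(r_i-s)_+$. Summing over $i$ gives
$$R_s^K+S_s\le\Gamma N_s=\Gamma(S_s-S_{s+1}).$$
Thus $S_0\le\Gamma K$ and $S_{s+1}\le(1-1/\Gamma)S_s$. Consequently
$$N_s\le S_s\le\Gamma Ke^{-s/\Gamma},\qquad x_{s+1}^K\le R_s^K\le\Gamma^2Ke^{-s/\Gamma}.$$
These are the two claims. ∎

### 3.2 One step of decay

For $T\in\mathcal T_i$, let $T^{(\ell)}$ be $T$ enlarged by $\ell$ layers of cells within $\Omega$.

**Lemma 7.** Assume (S) on level $i$. Given $\varepsilon>0$, there is $L=L(\varepsilon,d,P)\ge1$ such that
$$\|u\|_{a,T^{(L)}}^2\le\varepsilon\|u\|_{a,T^{(2L)}}^2+4^{-i}\|f\|_{T^{(2L)}}^2$$
on a subspace of $X(T^{(2L)})$ of codimension at most $(J+1)(4L+1)^d$.

*Proof.* Impose $\pi_{T'}u=0$ and $\int_{T'}u=0$ on every cell $T'\subset T^{(2L)}$. Put $e_\ell=\|u\|^2_{a,T^{(\ell)}}$, $F=2^{-i}\|f\|_{T^{(2L)}}$ and $b=(2^dP)^{1/2}$.

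For $\ell<2L$, let $\eta$ be the sum of the $\chi_y$ over the vertices $y$ in the closure of $T^{(\ell)}$. Then $\eta=1$ on $T^{(\ell)}$, $\eta=0$ outside $T^{(\ell+1)}$, and $A\nabla\eta\cdot\nabla\eta\le2^d\tilde\kappa$. Test the equation with $\eta u$, and use (S) and the cellwise Poincaré inequality:
$$e_\ell\le\int f\eta u-\int uA\nabla u\cdot\nabla\eta\le Fe_{\ell+1}^{1/2}+b(e_{\ell+1}-e_\ell).$$
Young's inequality gives $e_\ell\le\varrho e_{\ell+1}+(1-\varrho)F^2$ with $\varrho=(b+\frac12)/(b+1)<1$. Hence $e_L\le\varrho^Le_{2L}+F^2$. ∎

### 3.3 The construction

Let $\theta=2^{-d-3/\gamma}$, and take $L$ from Lemma 7 with $\varepsilon=\theta/4$. Put $k_0=\lfloor(1-\gamma)k\rfloor<k$. For a vertex $z$, choose a cell $T_k$ at $z$. Let $T_i\in\mathcal T_i$ be its ancestors and put $D_i=T_i^{(2L)}$. Then $\omega_z\subset D_k$ and $D_{i+1}\subset T_i^{(L)}$.

On $X(D_{k_0})$ define
$$q_i=\|u\|^2_{a,D_i},\qquad w_{k_0}=q_{k_0}+\|u\|_{D_{k_0}}^2+\|f\|_{D_{k_0}}^2,\qquad w_{i+1}=\theta w_i+4^{-i}\|f\|_{D_i}^2.$$
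By Lemma 7, these forms satisfy the hypotheses of Lemma 6, with $k-k_0$ steps and $\Gamma=\Gamma(d,J,P,\gamma)$.

Take $w_z=w_k$. The first part of (1) is clear. A given point lies in $D_i$ for at most $C2^{d(k-i)}$ vertices $z$. Since $k-k_0\ge\gamma k$,
$$\sum_zw_z(u_f,f)\le C\Big(2^{-3(k-k_0)/\gamma}+\sum_{i<k}8^{-(k-i)}4^{-i}\Big)\|f\|^2\le CH^2\|f\|^2.$$
This proves (1). By the spectral theorem, $\operatorname{ind}(q_k-Mw_k)\le s$ implies (2) with $s_z=s$.

*Part (a).* Take $s=m-2^dJ$. By (3), condition (2) holds with $M=4H^{-\Gamma^2e^{-s/\Gamma}}$. For $m\ge C$ we have $\Gamma^2e^{-s/\Gamma}\le e^{-m/(2\Gamma)}$, so Lemma 5 gives the error bound. The construction uses $A$ only on $D_{k_0}$, whose diameter is at most $CH^{1-\gamma}$.

*Part (b).* Take $\gamma=1$, so that $k_0=0$. The number $r(T_k)=\operatorname{ind}(q_k-4w_k)$ depends only on the cell $T_k$. Lemma 5 with $M=4$ gives $e(V^k)\le C2^{-k}$ and $m_z^k\le r(T_k)+2^dJ$.

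For almost every $x$, apply the first bound in (3) to the cells $T_k(x)$ containing $x$. It gives
$$\sum_{k\le K}\exp\big(r(T_k(x))/(2\Gamma)\big)\le CK.$$
Integrate over $x$, noting that each cell is chosen by at most $2^d$ vertices. This proves the displayed bound in (b). The last assertion follows from Markov's inequality, since the stiffness matrix has at most $3^d\sum_zm_z^2$ nonzero entries. ∎

## 4. Proof of Theorem 2

Here we use hat functions, so $\tilde\kappa\le C\Lambda H^{-2}$. Extend $A$ to $\mathbb R^d$ by repeated reflection in the faces of $\Omega$. Extend $u$ and $f$ oddly in the Dirichlet case and evenly in the Neumann case. If $Q$ is a cube centred at $z$, a local solution on $Q\cap\Omega$ then becomes a solution on all of $Q$. Every ball below has bounded radius, so it meets boundedly many copies of $\Omega$.

### 4.1 The plane

Put $K=\sqrt\Lambda$ and identify $\mathbb R^2$ with $\mathbb C$. We use three classical facts [AIM, Chapters 16, 5 and 3].

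**(F1)** Let $u$ be $A$-harmonic in a disc, and define $\tilde u$ by $\nabla\tilde u=K^{-1}(A\nabla u)^\perp$. Then $F=u+i\tilde u$ solves the real-linear equation
$$F_{\bar\zeta}=\mu F_\zeta+\nu\overline{F_\zeta},\qquad|\mu|+|\nu|\le\tfrac{K-1}{K+1}, \tag{4}$$
where $\mu,\nu$ depend only on $A$.

**(F2)** Every $H^1_{\rm loc}$ solution of (4) in a domain factors as $h\circ\phi$. Here $h$ is holomorphic and $\phi$ is a $K$-quasiconformal homeomorphism of $\mathbb C$ with $\phi(0)=0$. If $\mu,\nu$ have compact support, $\phi$ can be taken conformal near infinity.

**(F3)** Such a $\phi$ satisfies $|\phi(\zeta)|\le C_K|\zeta/\zeta'|^{1/K}|\phi(\zeta')|$ whenever $0<|\zeta|\le|\zeta'|$.

The next lemma provides one finite-rank operator that works for all radii at once.

**Lemma 8.** There is $R_0=R_0(K)\ge4$ with the following property. Let $n\ge1$, and let $A$ be given on $B_{R_*}$ with $R_*\ge R_0$. Then there is a bounded linear operator $\mathcal I$, of rank at most $2n$, on the $A$-harmonic functions in $H^1(B_{R_0})$ such that
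$$\sup_{B_2}|u-\mathcal Iu|\le C(K,n)R^{-n/K}\|\nabla u\|_{B_R}$$
whenever $R_0\le R\le R_*$ and $u$ is $A$-harmonic in $B_R$.

*Proof.* Choose $b\in(0,1)$ with $C_Kb^{1/K}\le\frac12$, and put $R_0=4/b^2$. Set $\mu=\nu=0$ outside $B_{R_*}$.

*Step 1: generalized polynomials.* These are analogues of Bers's formal powers. Let $p$ be a complex polynomial of degree less than $n$. The Beurling transform $\mathcal S$ is an isometry of $L^2$, so the equation
$$\omega=\mu(p'+\mathcal S\omega)+\nu\overline{(p'+\mathcal S\omega)}$$
has a unique solution $\omega\in L^2$, and $\omega$ has compact support. Adding its Cauchy transform to $p$ gives a solution $Q=p+O(1/\zeta)$ of (4) on $\mathbb C$. These solutions form a real vector space $W$ of dimension $2n$ that contains the constants.

Write $Q=h\circ\phi$ as in (F2). Since $|\phi(\zeta)|\asymp|\zeta|$ at infinity, $h$ is a polynomial of degree less than $n$. So a nonzero $Q\in W$ has fewer than $n$ zeros. Fix $n$ distinct points in $B_1$. Evaluation at these points is then a bijection $W\to\mathbb C^n$.

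Given $u$, put $F=u-u(0)+i\tilde u$ with $\tilde u(0)=0$. Let $Q\in W$ interpolate $F$ at the $n$ points, and define $\mathcal Iu=u(0)+\operatorname{Re}Q$. Put $R'=R/2$. Both $u$ and $\tilde u$ solve uniformly elliptic equations, so local boundedness and Poincaré's inequality give
$$S:=\sup_{B_{R'}}|F|\le C\|\nabla u\|_{B_R}.$$

*Step 2: $Q$ is not much larger than $F$.* Assume $Q=h\circ\phi\ne0$, and let $\varrho=\min_{|\zeta|=R'}|\phi|$. Choose $t\in(\varrho/2,\varrho)$ at distance at least $\varrho/(4n)$ from the moduli of all zeros of $h$. Comparing linear factors gives
$$\max_{|\xi|\le\varrho}|h|\le(1+8n)^n\min_{|\xi|=t}|h|.$$
The Jordan curve $\mathcal C=\{|\phi|=t\}$ lies in $B_{R'}$. By (F3) it encloses $B_{bR'}\supset B_1$.

Suppose $\min_{\mathcal C}|Q|>S$. Then $G=F-Q$ has the same winding number along $\mathcal C$ as $Q$, which is at most $n-1$. But $G$ solves (4) and has $n$ zeros inside $\mathcal C$. By (F2) and the argument principle, its winding number is at least $n$, a contradiction. Therefore $\min_{\mathcal C}|Q|\le S$, and
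$$\sup_{B_{bR'}}|G|\le\big(1+(1+8n)^n\big)S.$$

*Step 3: the zeros force decay.* Write $G=h_1\circ\phi_1$ and let $\varrho_1=\min_{|\zeta|=bR'}|\phi_1|$. By (F3), $|\phi_1|\le\varepsilon\varrho_1$ on $B_2$, where $\varepsilon=C_K(2/(bR'))^{1/K}\le\frac12$. The function $h_1$ is holomorphic on $\{|\xi|<\varrho_1\}$ and has $n$ zeros in $\{|\xi|\le\varepsilon\varrho_1\}$. Dividing by their Blaschke factors gives
$$\sup_{B_2}|G|\le(3\varepsilon)^n\sup_{B_{bR'}}|G|.$$
Since $u-\mathcal Iu=\operatorname{Re}G$, the lemma follows. ∎

*Proof of Theorem 2(a).* Let $n=\lfloor(1+1/\gamma)K\rfloor+1$, so that $p:=n/K>1+1/\gamma\ge2$. Let $I=\lceil\gamma k\rceil$ and $B^i=B(z,2^iR_0H)$. Let $D_z$ be the intersection of $\Omega$ with the square circumscribed about $B^I$. Set
$$w_z=4^{-pI}\big(\|u\|_{H^1(D_z)}^2+\|f\|_{D_z}^2\big)+H^2\sum_{i=0}^I2^{-pi}\|f\|_{B^i}^2.$$
As $z$ varies, the balls $B^i$ have overlap $O(4^i)$. Since $p>2$ and $(p-1)\gamma>1$, condition (1) holds.

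Let $u_i$ be the $A$-harmonic function in $B^i$ with the same trace as $u$. Then $\|\nabla(u-u_i)\|_{B^i}\le C2^iH\|f\|_{B^i}$. Take $\mathcal I$ from Lemma 8, centred at $z$ and scaled by $H$, and put $Y_z=\{\mathcal Iu_0=0\}$. Its codimension is at most $2n$.

Apply Lemma 8 to each term of $u_0=u_I+\sum_{i<I}(u_i-u_{i+1})$. On $Y_z$ this gives
$$\sup_{B(z,2H)}|u_0|\le C2^{-pI}\|\nabla u\|_{B^I}+CH\sum_{i\le I}2^{-(p-1)i}\|f\|_{B^i}\le Cw_z^{1/2}.$$
The last step is the Cauchy–Schwarz inequality, using $p>2$. Caccioppoli's inequality for $u_0$ and Poincaré's inequality for $u-u_0\in H_0^1(B^0)$ now yield
$$\|\nabla u\|_{\omega_z}^2+H^{-2}\|u\|_{\omega_z}^2\le Cw_z\quad\text{on }Y_z. \tag{5}$$
Lemma 5 completes the proof. ∎

### 4.2 Small contrast

*Proof of Theorem 2(b).* We use a Campanato iteration. Put $\varepsilon=\Lambda-1$. For $t\ge2$, to be chosen, let $B^i=B(z,t^idH)$, and let $I$ be minimal with $t^IH\ge1$. Write $\langle g\rangle_i$ for the root mean square of $g$ over $B^i$.

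Let $(u,f)\in X(\Omega)$ and $G_i=\langle\nabla u\rangle_i$. Let $E_i$ be the minimum of $\langle\nabla(u-p)\rangle_i$ over harmonic polynomials $p$ of degree at most $2$, attained at $p_i$.

The harmonic function $h$ in $B^{i+1}$ with the same trace as $u$ satisfies
$$\langle\nabla(u-h)\rangle_{i+1}\le\varepsilon G_{i+1}+Ct^{i+1}H\langle f\rangle_{i+1},\qquad\langle\nabla(h-p_{i+1})\rangle_{i+1}\le E_{i+1}.$$
Taylor expansion of $h-p_{i+1}$ to second order gives
$$E_i\le C_dt^{-2}E_{i+1}+C_t\big(\varepsilon G_{i+1}+t^iH\langle f\rangle_{i+1}\big). \tag{6}$$

Define $Y_z$ by $\nabla p_0=0$ and $\int_{\omega_z}u=0$. These are $d(d+3)/2$ linear conditions. For $j<i$, the field $\nabla(p_{j+1}-p_j)$ is affine, so its root mean square on $B^i$ is at most $C_tt^{i-j}(E_j+E_{j+1})$. Hence, on $Y_z$,
$$G_i\le C_t\sum_{j\le i}t^{i-j}E_j.$$
Put $\mathsf E=\sum_{i\le I}t^{-3i/2}E_i$ and $\mathsf G=\sum_{i\le I}t^{-3i/2}G_i$. The last inequality gives $\mathsf G\le C_t\mathsf E$, and (6) gives
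$$\mathsf E\le t^{-3I/2}G_I+C_dt^{-1/2}\mathsf E+C_t\varepsilon\mathsf G+C_tH\sum_{i\le I}t^{-i/2}\langle f\rangle_i.$$
Choose $t$ large and then $\varepsilon$ small, depending only on $d$, to absorb the two middle terms. Since $G_0=E_0\le\mathsf E$, Poincaré's inequality gives (5) with
$$w_z=H^{d+2}\big(\|u\|_{H^1(\Omega)}^2+\|f\|^2\big)+H^2\sum_{i\le I}t^{-(d+1/2)i}\|f\|_{B^i}^2.$$
This form satisfies (1), so Lemma 5 applies. ∎

## 5. Proof of Theorem 3

**Lemma 9.** Let $u_1,\dots,u_N$ be solutions with $\|f_j\|\le F$. Suppose there are $n$ cells $T$ on each of which $\|\sum_j c_j\nabla u_j\|_T\ge s|c|$ for all $c\in\mathbb R^N$. If $\operatorname{ld}(V)<N$, then $e(V)\ge s\sqrt{n/N}/F$.

*Proof.* On each such $T$, choose a unit vector $c$ such that $\sum c_j\nabla u_j$ is orthogonal to $\nabla V|_T$ in $L^2(T)$. Then
$$s^2\le\operatorname{dist}^2\Big(\sum c_j\nabla u_j,\nabla V|_T\Big)\le\sum_j\operatorname{dist}^2(\nabla u_j,\nabla V|_T).$$
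Summing over the cells gives $ns^2\le NF^2e(V)^2$. ∎

The number $1/3$ has distance $H/3$ from $H\mathbb Z$. Hence a ball of radius $H/3$ about $(\frac13,\dots,\frac13)$ lies in one cell. We take this point as the origin.

*Proof of (c).* Take Meyers's coefficient $A=\Lambda e_\rho\otimes e_\rho+e_\vartheta\otimes e_\vartheta$ in polar coordinates [Me]. The functions $\rho^{j/\sqrt\Lambda}\cos j\vartheta$ and $\rho^{j/\sqrt\Lambda}\sin j\vartheta$, for $1\le j<\sqrt\Lambda$, are $A$-harmonic. Cutting them off away from the origin gives solutions with $L^2$ data. Their gradients are orthogonal on $B_{H/3}$, with norms at least $cH^\alpha$ for some $\alpha<1$. Apply Lemma 9 with $N=2(\lceil\sqrt\Lambda\rceil-1)$. ∎

For (a) and (b) we work first in $\mathbb R^3$, with cylindrical coordinates $(\rho,\vartheta,x_3)$ and the harmonic functions
$$U_l=\rho^l\cos l\vartheta,\qquad l\ge1.$$
We build a coefficient that turns $U_l$ into a multiple of $U_{2l}$ at a smaller scale, for all $l$ at once. This frees the slowly decaying mode $l=1$ for a new solution, and repetition accumulates many independent solutions. Mode exchange also underlies the Pliś–Miller counterexamples to unique continuation, though the construction here is different.

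We repeatedly use the following **insertion principle**. Suppose two coefficient–solution pairs on $\mathbb R^3$ agree outside a bounded set $Z$. The difference of their fluxes is then divergence free and vanishes outside $Z$. So in any solution that has the values and flux of the first pair on $Z$, we may substitute the second pair on $Z$.

### 5.1 Changing the exponent

**Lemma 10.** Let $\psi(\rho,x_3)$ be locally Lipschitz for $\rho>0$. Suppose $a=\rho\partial_\rho\psi\in[\frac14,1]$ and $b=\rho\partial_3\psi\in[-1,1]$. In the frame $(e_\rho,e_\vartheta,e_3)$ let
$$A_\psi=\begin{pmatrix}(1+b^2)/a&0&-b\\0&a&0\\-b&0&a\end{pmatrix}.$$
Then $A_\psi$ has absolute ellipticity bounds, and $e^{l\psi}\cos l\vartheta$ is $A_\psi$-harmonic in $\mathbb R^3$ for every $l\ge1$.

*Proof.* The entries are bounded, and the $(\rho,x_3)$ block has determinant $1$. This gives ellipticity. Put $u+i\tilde u=e^{l(\psi+i\vartheta)}$. Locally $e^\psi\le C\rho^{1/4}$, so $u,\tilde u\in H^1_{\rm loc}$. Direct multiplication gives
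$$A_\psi\nabla\psi=\nabla\vartheta\times e_3,\qquad A_\psi\nabla\vartheta=-\nabla\psi\times e_3.$$
Hence $A_\psi\nabla u=\nabla\tilde u\times e_3$, which is divergence free. ∎

Note that $A_\psi=\mathrm{Id}$ wherever $\psi=\log\rho+\text{const}$.

### 5.2 Doubling every frequency

Let $Ox=(x_2,x_3,x_1)$.

**Lemma 11.** There are $\sigma\in(0,1)$ and a uniformly elliptic symmetric coefficient on $\mathbb R^3$, equal to $\mathrm{Id}$ in $B_\sigma$ and outside $B_1$, with the following property. For every $l\ge1$ there is a solution of the homogeneous equation that equals $U_l$ outside $B_1$ and $\sigma^lU_{2l}(Ox/\sigma)$ in $B_\sigma$.

*Proof. Step 1: a map of the quarter space.* Let $Q=\{x_2\ge0,\ x_3\ge0\}$ and write $x=(x_1,r\cos\varphi,r\sin\varphi)$. The map
$$S(x)=(x_1,r\cos2\varphi,r\sin2\varphi)$$
is bi-Lipschitz from $Q$ onto the half-space $\mathbb H=\{y_3\ge0\}$. It is smooth and orientation preserving for $r>0$. Thus $\Theta_0(y)=S(y_2,y_3,1+y_1)$ is a smooth orientation-preserving embedding of a small half-ball about $0$ into $\mathbb H$, and it preserves $\partial\mathbb H$.

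The germ of $\Theta_0$ at $0$ extends to a diffeomorphism $\Theta$ of $\mathbb H$ that is the identity outside a compact set. Indeed, the embeddings
$$y\mapsto t\Theta_0(0)+t^{-1}\big(\Theta_0(ty)-\Theta_0(0)\big),\qquad0\le t\le1,$$
join $D\Theta_0(0)$ to $\Theta_0$. The group of orientation-preserving linear automorphisms of $\mathbb H$ is connected, so $D\Theta_0(0)$ can in turn be joined to the identity. The velocity field of this isotopy is tangent to $\partial\mathbb H$. Cut it off outside a neighbourhood of the moving image of $0$, and integrate to obtain $\Theta$.

Now $\Psi=S^{-1}\circ\Theta\circ S$ is a bi-Lipschitz map of $Q$ onto itself. It is the identity outside some ball $B_R$, and near $0$
$$\Psi(x)=(r\cos2\varphi,\ r\sin2\varphi,\ 1+x_1).$$

*Step 2: pull back and reflect.* Each $U_l$ is harmonic in $Q$ with zero normal derivative on both faces. By change of variables, $U_l\circ\Psi$ is a solution in $Q$, with zero conormal derivative, for the coefficient
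$$|\det D\Psi|\,D\Psi^{-1}D\Psi^{-T}.$$
Reflect evenly across $x_2=0$ and $x_3=0$. This gives solutions on $\mathbb R^3$ for one uniformly elliptic coefficient. Outside $B_R$ the coefficient is $\mathrm{Id}$ and the solutions are the $U_l$. Near $0$ the solutions are $r^l\cos2l\varphi$, and the coefficient is $\operatorname{diag}(2,\frac12,2)$ in the frame $(e_r,e_\varphi,e_1)$.

*Step 3: return to the Laplacian.* Use $Ox$ as the new coordinates. Near $0$ the solutions are $e^{2l\psi_0}\cos2l\vartheta$ with $\psi_0=\frac12\log\rho$. They are constant in the axial direction, so their fluxes equal those for $A_{\psi_0}=\operatorname{diag}(2,\frac12,\frac12)$. For a small fixed $t>0$, put
$$\psi=\tfrac12\log\rho+\tfrac12\log\min\{1,\ \max(\rho,|x_3|-t)/t\}.$$
Here $a\in\{\frac12,1\}$ and $|b|\le\frac12$, and $\psi=\psi_0$ outside $Z=\{\rho<t,\ |x_3|<2t\}$. Insert $A_\psi$ and $e^{2l\psi}\cos2l\vartheta$ on $Z$.

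In $B_t$ we have $\psi=\log\rho-\frac12\log t$. There the coefficient is $\mathrm{Id}$, and in the original coordinates the solution is $t^lU_{2l}(Ox/t)$. Finally, replace each solution $u$ by $R^{-l}u(Rx)$, rescale the coefficient, and put $\sigma=t/R$. ∎

**Lemma 12 (one stage).** For $0<\lambda\le\lambda_*:=(\sigma/2)^9$ there are a number $\beta\ge\lambda^{1/3}$ and a symmetric coefficient with ellipticity bounds independent of $\lambda$, such that:

- the coefficient equals $\mathrm{Id}$ in $B_\lambda$ and outside $B_{1/2}$;
- for every $l\ge1$, some solution equals $U_l$ outside $B_{1/2}$ and $\beta^lU_{2l}(Ox/\lambda)$ in $B_\lambda$.

*Proof.* Put $s=2\lambda/\sigma$ and apply Lemma 10 to
$$\psi=\log\rho-\tfrac34\log\max\{s,\min(2|x|,1)\}.$$
The solutions equal $U_l$ outside $B_{1/2}$ and $(s^{1/4}/2)^lU_l(2x/s)$ in $B_{s/2}$. Insert the coefficient of Lemma 11, scaled to $B_{s/2}$. This gives the claim with
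$$\beta=\sigma s^{1/4}/2=(\sigma/2)^{3/4}\lambda^{1/4}\ge\lambda^{1/3}.\qquad∎$$

### 5.3 Nesting the stages

Let $H<H_0\le1$ and define
$$\tau=\frac{7\log(H_0/H)}{8^N-1},\qquad\lambda_j=\exp(-8^{N-j}\tau),\qquad r_0=\frac{H_0}3,\qquad r_j=\lambda_jr_{j-1}\quad(1\le j\le N).$$
Then $r_N=H/3$. Assume $e^{-\tau}\le\lambda_*$. Start from $A=\mathrm{Id}$. For $j=1,\dots,N$, insert the stage with ratio $\lambda_j$ and factor $\beta_j$ into $B_{r_{j-1}}$, in the coordinates $O^{j-1}x/r_{j-1}$. The stages change $A$ on disjoint shells, so the ellipticity bounds are absolute.

By Lemma 12, there is an $A$-harmonic function $v_j$ in $B_{r_{j-1}}$ that equals $U_1(O^{j-1}x/r_{j-1})$ for $|x|>r_{j-1}/2$. In $B_{r_N}$ it is
$$v_j=\Big(\prod_{i=j}^N\beta_i^{2^{i-j}}\Big)U_{2^{N-j+1}}(O^Nx/r_N).$$
Fix a radial $\eta\in C_c^\infty(B_1)$ with $\eta=1$ on $B_{3/4}$, and put
$$u_j=r_{j-1}^{1/2}\,\eta(x/r_{j-1})\,v_j.$$
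The source $f_j=-\operatorname{div}A\nabla u_j$ is supported where $A=\mathrm{Id}$ and $v_j$ is linear. By scaling, $\|f_j\|$ is an absolute constant. Since $u_j$ has compact support, it solves the Dirichlet problem and, up to a constant, the Neumann problem.

The frequencies $2^{N-j+1}$ are distinct, so the $\nabla u_j$ are orthogonal on the shell $Z=B_{r_N}\setminus B_{r_N/2}$. Moreover,
$$\|\nabla U_l\|_{B_1}^2=4\pi l^2\int_0^1\rho^{2l-1}\sqrt{1-\rho^2}\,d\rho\ge\frac{2\pi l}{l+1}.$$
By homogeneity, $\|\nabla U_l\|_{B_1\setminus B_{1/2}}\ge1$. Using $r_{j-1}=r_N\prod_{i\ge j}\lambda_i^{-1}$ and $\beta_i\ge\lambda_i^{1/3}$, we obtain
$$\|\nabla u_j\|_Z\ge r_N\prod_{i=j}^N\lambda_i^{\,2^{i-j}/3-1/2}\ge r_N\exp\Big(8^{N-j}\tau\Big(\frac16-\frac13\sum_{l\ge1}4^{-l}\Big)\Big)\ge\frac H3e^{\tau/18}.$$
Multiply $A$ by a constant so that $A\ge\mathrm{Id}$. Lemma 9 gives
$$e(V)\ge cN^{-1/2}He^{\tau/18}\qquad\text{whenever }\operatorname{ld}(V)<N. \tag{7}$$

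For $d>3$ and $H\le\frac14$, use the coefficient $A\oplus\mathrm{Id}$ and the functions $u_j(x')\xi(x'')$. Here $\xi\in C_c^\infty((0,1)^{d-3})$ equals $1$ on $[\frac14,\frac34]^{d-3}$. The sources $f_j\xi-u_j\Delta\xi$ are uniformly bounded in $L^2$. Lemma 9 applies on $(2H)^{3-d}$ cells, with $s$ multiplied by $H^{(d-3)/2}$. So (7) holds for all $d\ge3$.

*Proof of (a).* Take $H_0=1$. The hypothesis ensures $e^{-\tau}\le\lambda_*$, and $e^{\tau/18}\ge H^{-8^{-N}/3}$. So (7) proves the claim for a matrix coefficient.

By the theorem of Marino and Spagnolo [MS], every symmetric uniformly elliptic $A$ is a G-limit of scalar coefficients whose ellipticity bounds depend only on $d$ and those of $A$. Along such a sequence, the solutions with data $f_1,\dots,f_N$ converge weakly in $H^1$. By weak lower semicontinuity and compactness of the unit sphere in $\mathbb R^N$, the hypothesis of Lemma 9 eventually holds with $s/2$ on all the chosen cells. Normalizing this scalar coefficient proves (a).

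*Proof of (b).* Let $H_N=2^{-16^N}$. For all large $N$ in succession, insert a block of $N$ stages between the radii $H_{N-1}/3$ and $H_N/3$, continuing the rotations from the previous block. Block $N$ has $\tau\ge4\cdot2^N$.

By Lemma 12, the solutions of block $N$ continue through any finite number of later stages. Their sources and their values on the shell $Z$ do not change. The truncated coefficients converge boundedly almost everywhere to a coefficient $A$, so the solutions converge in $H^1$. Thus (7) holds for this one $A$ at every $H=H_N$.

Since $N=\frac14\log_2\log_2(1/H_N)$ and $N^{-1/2}e^{\tau/18}\to\infty$, part (b) follows. ∎

## 6. Scope

The theorems concern the size and sparsity of the coarse problem. They do not assert that the basis is cheaper to compute than existing ones, and [Ye] shows that it cannot be computed from boundedly many layers of coefficient data. The upper bounds are proved on the cube, while the lower-bound constructions are interior.

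Two questions remain open for $d\ge3$: at which contrast bounded multiplicity first fails, and whether the exceptional levels allowed in Theorem 1(b) actually occur.

## References

[AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton, 2009.

[BCO] I. Babuška, G. Caloz, J. Osborn, Special finite element methods for a class of second order elliptic problems with rough coefficients, *SIAM J. Numer. Anal.* 31 (1994).

[BL] I. Babuška, R. Lipton, Optimal local approximation spaces for generalized finite element methods with application to multiscale problems, *Multiscale Model. Simul.* 9 (2011).

[CEL1] E. Chung, Y. Efendiev, W. T. Leung, Constraint energy minimizing generalized multiscale finite element method, *Comput. Methods Appl. Mech. Engrg.* 339 (2018).

[CEL2] E. Chung, Y. Efendiev, W. T. Leung, Constraint energy minimizing generalized multiscale finite element method in the mixed formulation, arXiv:1705.05959.

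[GGS] L. Grasedyck, I. Greff, S. Sauter, The AL basis for the solution of elliptic problems in heterogeneous media, *Multiscale Model. Simul.* 10 (2012).

[HMP] M. Hauck, C. Ma, D. Peterseim, Local approximation of $A$-harmonic functions and the super-localization conjecture, arXiv:2610.25230.

[HP] M. Hauck, D. Peterseim, Super-localization of elliptic multiscale problems, *Math. Comp.* 92 (2023).

[LM] C.-K. Li, R. Mathias, The Lidskii–Mirsky–Wielandt theorem: additive and multiplicative versions, *Numer. Math.* 81 (1999).

[LW] P. Li, J. Wang, Counting dimensions of $L$-harmonic functions, *Ann. of Math.* 152 (2000).

[Ma] C. Ma, A unified framework for multiscale spectral generalized FEMs and low-rank approximations to multiscale PDEs, *Found. Comput. Math.* 26 (2026).

[Me] N. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, *Ann. Scuola Norm. Sup. Pisa* 17 (1963).

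[MP] A. Målqvist, D. Peterseim, Localization of elliptic multiscale problems, *Math. Comp.* 83 (2014).

[MS] A. Marino, S. Spagnolo, Un tipo di approssimazione dell'operatore $\sum D_i(a_{ij}D_j)$ con operatori $\sum D_j(\beta D_j)$, *Ann. Scuola Norm. Sup. Pisa* 23 (1969).

[OZ] H. Owhadi, L. Zhang, Metric-based upscaling, *Comm. Pure Appl. Math.* 60 (2007).

[Ye] C. Ye, An order-one lower bound on the error of scalable generalized multiscale finite element space constructions, arXiv:2607.13888.
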